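\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\FOtwo}{\mathrm{FO}^2}
\newcommand{\FOtwoLT}{\mathrm{FO}^2[<]}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.}}

\title{Model Checking One-Exit Recursive Markov Chains\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear-time properties of finite Markov chains can be checked in time polynomial in the chain, while the general algorithms for recursive Markov chains rely on the existential theory of the reals. We close this gap, for approximation, on recursive Markov chains with one exit. These are the same as stochastic context-free grammars. We compute the probability that a run is accepted by an unambiguous B\"uchi automaton, with relative error $\varepsilon$, in time polynomial in the chain, the automaton and $\log(1/\varepsilon)$. The same holds for unambiguous automata on finite words and on derivation trees.

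In particular, the probability that an arbitrary stochastic context-free grammar generates a word accepted by a given deterministic automaton can be approximated in polynomial time. Etessami, Stewart and Yannakakis had proved this under a bound on the nesting of critical components. We also obtain algorithms for LTL and two-variable logic that are polynomial in the model.
\end{abstract}

\section{Introduction}

Automata give a uniform way to verify probabilistic systems against logical specifications. Benedikt, Lenhardt and Worrell~\cite{BLW} use them to compare linear temporal logic (LTL) with two-variable first-order logic ($\FOtwo$) and its successor-free fragment $\FOtwoLT$. They translate each logic into unambiguous B\"uchi automata, and then compute the probability that the system's run is accepted. On finite Markov chains the second step takes polynomial time~\cite{BKKMW}. On \emph{recursive Markov chains} (RMCs) it leads to non-linear equations, and the bounds in~\cite{EKM,EY12,BLW} use polynomial space in the size of the model. Recent work placing the existential theory of the reals in the counting hierarchy~\cite{Mei} still leaves that route far from polynomial time.

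For general RMCs there is a known obstacle: any non-trivial approximation of the termination probability is PosSLP-hard~\cite{EY09}. The obstacle disappears for RMCs with \emph{one exit}, that is, for procedures that return no value. This model is also known as stochastic context-free grammars and as stateless probabilistic pushdown automata. Its termination probabilities can be approximated in polynomial time~\cite{ESY17}.

Can its regular and $\omega$-regular properties be approximated in polynomial time too? Etessami, Stewart and Yannakakis~\cite{ESY13} took up this question for deterministic automata on finite words, a case that arises in language processing and that any model checker must solve. They showed that Newton's method runs in polynomial time if the \emph{critical} components of the grammar are nested to bounded depth. Polynomial-time $\omega$-regular model checking was then obtained for a different subclass of RMCs, the one-counter systems~\cite{SEY}. To our knowledge both the finite-word and the $\omega$-regular problem have remained open for general one-exit RMCs.

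An example shows the difficulty. Take the following rules for $1\le i\le m$, with alternatives equally likely:
\[
A_0\to a\mid b,\qquad A_i\to A_{i-1}A_{i-1},\qquad X_0\to [\,A_m\,],\qquad X_i\to X_iX_i\mid X_{i-1}.
\]
Consider the property that some pair of brackets encloses only the letter $a$. From $X_0$ it has probability $2^{-2^m}$. If it has probability $p$ from $X_{i-1}$, then it has probability $\sqrt p$ from $X_i$. So from $X_m$ it has probability $1/2$. Even the first bit of the answer depends on doubly exponentially rare events. Newton's method gains about one bit per step on the critical equation for $X_1$, and needs exponentially many steps to reach that scale.

Our main result answers the question positively, with no assumption on the model.

\begin{thm}\label{thm:main}
Let $\G$ be a one-exit RMC, and let $A$ be an unambiguous automaton on infinite words (with B\"uchi acceptance), on finite words, or on finite derivation trees. Let $P$ be the probability that $A$ accepts the word or tree generated by $\G$. Given $\G$, $A$ and $\varepsilon=2^{-j}$, a floating-point number $\tilde P$ with $|\tilde P-P|\le\varepsilon P$ can be computed in deterministic time polynomial in $|\G|$, $|A|$ and $j$.
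\end{thm}

Time is measured on a Turing machine. Because the error is relative, the theorem also gives conditional probabilities, however unlikely the condition.

The proof has two ingredients. First, we never store a matrix of probabilities entry by entry. We store it as a short positive combination of $0/1$ matrices, each describing the behaviour of $A$ on one word or context. In this form relative errors are easy to control. Second, we replace exponentially many Newton steps by a single \emph{leap}. The frequent behaviours determine a projection, and a leap passes over all scales at which nothing happens that this projection can see. After each leap the projection loses rank, so there are few leaps.

Several of the underlying ideas are classical. Avoiding subtraction in Markov chain computations is due to Grassmann, Taksar and Heyman~\cite{GTH}. Projections of decreasing rank appear in the hierarchical aggregation of finite Markov chains~\cite{CWSC}. The description of Newton's method by derivation trees is from~\cite{EKL}. Unambiguous automata are analysed through their matrix semigroups in~\cite{KW}.

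{\bf Organization:} Section~\ref{sec:prelims} defines the models and automata. Section~\ref{sec:cones} develops the representation and the projections. Section~\ref{sec:sums} contains three summation algorithms, of which the last handles critical components. Section~\ref{sec:verify} proves Theorem~\ref{thm:main} and applies it to LTL and two-variable logic.

\section{Models, Automata and Arithmetic}\label{sec:prelims}

\myparagraph{One-Exit Recursive Markov Chains}
We use the standard presentation as a grammar~\cite{EY09}. There is a finite set of \emph{symbols}, including a start symbol. A \emph{rule} $r$ has the form $X\to Y_1\cdots Y_k$ with $k\le2$. It has a rational probability $p_r>0$ and a label $\ell(r)$, which is a letter or the empty word. The probabilities of the rules for each $X$ sum to one. A run repeatedly rewrites the leftmost symbol by a random rule and emits its label. A terminating run yields a finite derivation tree and a finite word. If such words are to be padded to infinite ones, we put a looping symbol after the start symbol.

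Let $q_X$ be the probability of termination from $X$, and let $\bar q_X=1-q_X$. To define \emph{components}, delete the symbols with $q_X=0$ and the rules that mention them, and take the strongly connected components of the remaining dependency graph. The \emph{mean matrix} of a component gives the expected number of $Y$'s produced by one rewriting of $X$. We use the following facts.

\begin{prop}[\cite{EY09,ESY17}]\label{prop:known}
One can decide in polynomial time whether $q_X=0$ and whether $q_X=1$. If $q_X<1$ then $\bar q_X\ge2^{-\poly(|\G|)}$. If $q=1$ on a component then its mean matrix has spectral radius at most one.
\end{prop}

A component is \emph{critical} if $q=1$ on it and that spectral radius equals one.

\myparagraph{Automata}
An automaton is \emph{unambiguous} if no input has two accepting runs. We remove all states that occur in no accepting run. A word automaton then has at most one path between two given states on a given word $w$, so its path-counting matrix $A_w$ has entries in $\{0,1\}$. Tree automata read terms over the set of rules, where a rule with $k$ symbols on its right has arity $k$.

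An \emph{interpretation} of dimension $n\ge2$ assigns to each rule of arity $k$ a $k$-linear map $\sem r$ on $\mathbb R^n$, given by a $0/1$ tensor. We require that the first coordinate of the result is the product of the first coordinates of the arguments. We also require that every term $t$ evaluates to a $0/1$ vector $\sem t$, and every term with one hole to a $0/1$ matrix.

An unambiguous tree automaton gives an interpretation in which the other coordinates count runs to each state. An unambiguous word automaton gives one in which the other coordinates form a matrix, with $\sem r(y_1,\dots,y_k)=A_{\ell(r)}y_1\cdots y_k$. Most of the paper is about computing
\[
E_X=\sum_t \Pr(t)\,\sem t,
\]
where $t$ ranges over the finite derivation trees from $X$.

\myparagraph{Arithmetic}
A \emph{floating-point number} is $m2^e$, with the integers $m$ and $e$ in binary. Sums, differences, products and quotients of two such numbers can be rounded to $p$ significant bits in polynomial time.

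\medskip\noindent{\bf Notation:} $N$ bounds the size of the grammar and the interpretation. Each occurrence of $\poly$ is some polynomial independent of the input. A number is \emph{moderate} if it lies between $2^{-\poly(N)}$ and $2^{\poly(N)}$. The \emph{denominator} of a rational matrix is the least common denominator of its entries.

\section{Cones and projections}\label{sec:cones}

Let $\V$ be the convex cone generated by the values of terms, and $\C$ the cone generated by the matrices of terms with one hole. We call these generators \emph{atoms}. The atoms of $\C$ form a monoid of $0/1$ matrices with first row $(1,0,\dots,0)$. All our statements that concern only $\C$ hold for any such monoid.

The \emph{mass} $|x|$ of a vector or matrix is its first entry. Atoms have mass one, and mass is linear and multiplicative. By Carath\'eodory's theorem, each element of either cone is a non-negative combination of at most $n^2$ atoms. For $K\in\C$ with $|K|<1$ we write $K^*=\sum_{t\ge0}K^t=(I-K)^{-1}$.

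\subsection{Relative approximation}

Write $x\preceq y$ if $y-x$ lies in the relevant cone, and $x\approx_\delta y$ if $e^{-\delta}x\preceq y\preceq e^\delta x$. The latter implies the same bounds for each entry. Non-negative scalars are treated as a one-dimensional cone.

A \emph{list} is an expression $\sum_iw_ia_i$ with explicit atoms $a_i$ and positive floating-point weights. It has \emph{range} $L$ if all weights lie in $[2^{-L},2^L]$.

Lists can be kept short. Suppose that the atoms of a list satisfy a linear relation $\sum c_ia_i=0$. We may take the $c_i$ to be integers of $\poly(n)$ bits. Subtract $\theta c_i$ from $w_i$, where $\theta=\min\{w_i/c_i:c_i>0\}$. This keeps the value and removes an atom. Each new weight is a difference of two exactly known floating-point numbers divided by an integer, so it can be rounded with relative error $2^{-p}$. We apply this after every operation, so lists have at most $n^2$ atoms.

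Suppose that an algorithm receives its arguments as lists that approximate them within $\approx_\delta$, have range $L$ and use $p$ significant bits, where $2^{-p}\le\delta$ and $N,p\le L$. We call it \emph{stable} if
\begin{itemize}
\item it runs in time $\poly(N,p,\log L)$;
\item it returns a list of range $2^{\poly(N)}L$;
\item this list approximates the exact result within $\approx_{\delta'}$, where $\delta'=2^{\poly(N,\log L)}\delta$.
\end{itemize}
We require this only when $\delta'\le1/100$. A composition of $\poly(N)$ stable steps is stable, since $\log L$ grows additively. On exact rational input, a stable algorithm achieves error $\varepsilon$ in polynomial time: take $p=\poly(N,\log(1/\varepsilon))$ and $L=N+p$.

Sums and quotients of scalars are stable. So are the linear and multilinear operations that send atoms to explicit lists with moderate weights, because they are monotone for $\preceq$. These include sums, products, $\sem r$, and $x\mapsto\sem r(\cdot,x)$. A difference $x-y$ of scalars is stable if $(x-y)/x$ is moderate. Subtracting an exactly known part of a list is stable if no weight loses more than a quarter of its value.

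Our algorithms also make choices by inspecting the lists. Once the choices are fixed, every intermediate quantity has an exact value, which its list approximates. All identities below concern the exact values. Tests for zero are exact, and all other tests leave a constant-factor margin.

\subsection{Projections}

The powers of a matrix $b\in\C$ of mass one are bounded. Hence the limit $b^\infty=\lim_t\frac1t\sum_{i<t}b^i$ exists and lies in $\C$. It is idempotent, and its rank is $\fix(b):=\dim\ker(I-b)$. By Cayley--Hamilton it is an affine combination of $b^0,\dots,b^{n-1}$.

\begin{lem}\label{lem:exact}
There is a polynomial $P_0$ such that, if $c$ is the average of at most $n^2$ given atoms, then $c^\infty$ can be written exactly, in polynomial time, as a convex combination of atoms whose coefficients have a common denominator at most $2^{P_0(n)}$.
\end{lem}
\begin{proof}
Linear algebra gives $c^\infty$ as a rational matrix of $\poly(n)$ bits. We have
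\[
\tfrac1t\textstyle\sum_{i<t}c^i-c^\infty=\tfrac1t(I-c^t)(I-c+c^\infty)^{-1},
\]
which has norm at most $2^{\poly(n)}/t$. By repeated doubling of $t$ we get a list within distance $2^{-j}$ of $c^\infty$ in time $\poly(n,j)$. The distance from $c^\infty$ to the convex hull of the atoms of this list is the value of a linear program of size $\poly(n)$. So for a large enough $j=\poly(n)$ it is zero. A basic solution gives the coefficients.
\end{proof}

From now on a \emph{projection} is a matrix of this kind, given with such a combination. The identity is one. For a projection $\pi$ with denominator $d$, define the linear functional
\[
\kappa_\pi(b)=d\,\bigl(|b|\tr\pi-\tr(\pi b)\bigr).
\]

\begin{lem}\label{lem:trace}
Let $b\in\C$ have mass one. Then $0\le\kappa_\pi(b)\le2nd$, and $\kappa_\pi(b)=0$ if and only if $\pi b\pi=\pi$. If $\kappa_\pi(b)>0$ then $\fix(\pi b)=\fix(\pi b\pi)<\rank\pi$. On atoms, $\kappa_\pi$ takes integer values.
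\end{lem}
\begin{proof}
The restriction of $\pi b\pi$ to $\im\pi$ has bounded powers. So its eigenvalues lie in the unit disc, and the eigenvalue $1$ has no non-trivial Jordan block. Its trace $\tr(\pi b)$ therefore has absolute value at most $\rank\pi=\tr\pi$, and equals $\tr\pi$ only if the restriction is the identity. Finally, all fixed vectors of $\pi b$ lie in $\im\pi$.
\end{proof}

The next lemma extracts a projection from the frequent atoms of $\mu$. The decomposition it gives is exact.

\begin{lem}\label{lem:split}
Let $\beta\le\poly(N)$. From $\mu\in\C$ with $\frac13\le|\mu|\le1$ one can stably compute a projection $\pi$, a rational $\lambda\ge2^{-\poly(n,\beta)}$ and $H_0\in\C$ such that
\[
\textstyle\sum_{t<n}\mu^t=\lambda\pi+H_0 .
\]
Moreover $\rank\pi\le\fix(b)$ for every $b\in\C$ of mass one that has denominator at most $2^\beta$ and satisfies $\mu\succeq2^{-\beta}b$.
\end{lem}
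\begin{proof}
Let $\tilde\mu$ be the given list. Call an atom \emph{heavy} if its weight is at least $\theta=2^{-\poly(n,\beta)}$, to be fixed below. Let $c$ be the average of the heavy atoms and let $\pi=c^\infty=\sum_{t<n}\alpha_tc^t$, with rational $\alpha_t$ of $\poly(n)$ bits. Put $w=\theta/4$ and $\mu_1=\mu-wc\in\C$. Choose $\lambda=w^n/\max_t(1+|\alpha_t|)$. Then
\[
H_0=\sum_{t<n}\Bigl((w^t-\lambda\alpha_t)c^t+\sum_{i<t}(wc)^i\mu_1\mu^{t-1-i}\Bigr)
\]
has positive coefficients and satisfies the identity.

Since $\pi c^t\pi=\pi$ and $\kappa_\pi\ge0$ on atoms, $\kappa_\pi$ vanishes on every product of heavy atoms. For $b$ as in the statement and $t<n$ it follows that
\[
2^{-(\beta+1)t}\kappa_\pi(b^t)\le\kappa_\pi(\tilde\mu^t)\le2^{\poly(n)}\theta .
\]
The number $\kappa_\pi(b^t)$ has denominator at most $2^{\beta n}$, so it is zero for a suitable $\theta$. Thus $\pi b^t\pi=\pi$ for all $t<n$. Hence $\pi b^\infty\pi=\pi$, and $\rank\pi\le\rank b^\infty$.
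\end{proof}

\section{Summations}\label{sec:sums}

We now evaluate three kinds of infinite sum. The first kind converges quickly enough to be truncated. The second is a geometric series whose ratio may be doubly exponentially close to one. The third is the sum over the derivation trees of a critical component.

\subsection{Summation I: Systems with slack}

A \emph{system} consists of $\poly(N)$ equations for unknowns $x_i\in\V$. Each right-hand side is a sum of $\poly(N)$ terms of the forms $c$, $Kx_j$ and $K\sem r(x_j,x_k)$, with constants $c\in\V$ and $K\in\C$. We also allow linear systems in which the unknowns and the constants $c$ lie in $\C$. The least solution is the sum over the finite derivation trees of the system.

Taking masses gives a real system $u=F(u)$. We say that the system has \emph{slack} if, for a moderate $\gamma$, some $u\ge0$ with entries at most $2^{\poly(N)}$ satisfies $(1+\gamma)F(u)\le u$.

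\begin{prop}\label{prop:slack}
The least solution of a system with slack is stably computable from its constants.
\end{prop}
\begin{proof}
First suppose that the constants equal their lists, and expand them, so that each derivation tree has a weight and evaluates to an atom. For each unknown, consider the span of the values of its trees of height at most $h$. If none of these spans grows from $h$ to $h+1$, then by multilinearity none grows later. So they are complete at height $\poly(N)$, and trees of that height have weight at least $2^{-2^{\poly(N)}L}$. By Cramer's rule, an atom in the span of some atoms is a combination of them with coefficients bounded by $2^{\poly(n)}$. Hence, for some $L_1=2^{\poly(N)}L$,
\begin{equation}\label{eq:dom}
a\preceq2^{L_1}x_i\qquad\text{for every value $a$ of a tree for $x_i$.}
\end{equation}
By slack, the trees with more than $T$ nodes have total mass at most $2^{\poly(N)}(1+\gamma)^{-T}$. By~\eqref{eq:dom} their sum is $\preceq2^{-p}x_i$ for a power of two $T\le2^{\poly(N)}L$.

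Write the system as $x=c+Jx+Q(x,x)$, where $J$ is a matrix with entries in $\C$. Put $y_0=d_0=\sum_{t<T}J^tc$ and
\[
d_{j+1}=\sum_{t<T}\bigl(J+Q(y_j,\cdot)+Q(\cdot,y_j)\bigr)^tQ(d_j,d_j),\qquad y_{j+1}=y_j+d_{j+1}.
\]
Here $d_j$ sums distinct trees of Strahler number $j$, including all those with at most $T$ nodes. So $y_{\log T}$ approximates the solution. By repeated squaring it takes $\poly(N,\log L)$ sums and products, which amplify errors by at most $2^{\poly(N,\log L)}$. At the end we drop the weights below $2^{-L_1-p}$. This restores the range and is harmless by~\eqref{eq:dom}.

In general the exact constants lie between $e^{-\delta}$ and $e^{\delta}$ times their lists. We may assume $\delta$ is much smaller than $\gamma$, so the truncation bound holds for both scaled systems. Their truncated sums differ by a factor of at most $e^{2\delta T}$, and monotonicity completes the proof.
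\end{proof}

\begin{lem}\label{lem:jac}
Suppose that the coefficients of each equation of $F$ sum to at most one. Let $J$ be the Jacobian of $F$ at its least solution $q$. If $\|\sum_tJ^t\|_\infty\le2^{\poly(N)}$ then the system has slack.
\end{lem}
\begin{proof}
Let $w=\sum_tJ^t\mathbf1$, $\eta=1/(2\|w\|_\infty^2)$ and $u=q+\eta w\le2\cdot\mathbf 1$. Then $F(u)\le q+\eta Jw+\eta^2\|w\|_\infty^2\mathbf1=u-\frac\eta2\mathbf1$.
\end{proof}

\subsection{Summation II: Geometric series}

\begin{prop}\label{prop:geo}
The matrix $K^*$ is stably computable from $K\in\C$ and $g=1-|K|>0$. If $|K|=1$ then $K^\infty$ is stably computable from $K$.
\end{prop}
\begin{proof}
For a projection $\pi$, $\nu\in\C$ and $g>0$ define
\[
\Lambda(\pi,\nu,g)=g\,\pi\bigl((g+|\nu|)I-\pi\nu\pi\bigr)^{-1}.
\]
Then $gK^*=\Lambda(I,K,g)$. We compute $\Lambda$ by recursion on $\rank\pi$.

Let $T(\nu)=\pi\nu\pi+(\kappa_\pi(\nu)-|\nu|)\pi$. By Lemma~\ref{lem:trace}, this linear map sends an atom $a$ to $0$ if $\kappa_\pi(a)=0$, and otherwise to a list that is $\succeq\pi a\pi$. So it is stable. Replacing $\nu$ by $T(\nu)$ does not change $|\nu|\pi-\pi\nu\pi$. Hence
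\[
\Lambda(\pi,\nu,g)=g'\pi\mu^*,\qquad\text{where}\quad\mu=\frac{T(\nu)}{g+\kappa_\pi(\nu)},\quad g'=\frac g{g+\kappa_\pi(\nu)}=1-|\mu| .
\]
If $\kappa_\pi(\nu)=0$ the answer is $\pi$. If $|\mu|\le\frac23$ we use Proposition~\ref{prop:slack}.

Suppose that $|\mu|\ge\frac13$. Then $\mu\succeq2^{-\poly(n)}\pi a\pi$ for an atom $a$ with $\kappa_\pi(a)>0$. Lemma~\ref{lem:split}, with a fixed $\beta=\poly(n)$, gives after rescaling
\[
H:=\tfrac1n\textstyle\sum_{t<n}\mu^t=\lambda\pi'+H_0,\qquad\rank\pi'\le\fix(\pi a\pi)<\rank\pi .
\]
Let $S=\frac1n\sum_{t<n}\sum_{i<t}\mu^i$. Then $I-H=(I-\mu)S$, so $\mu^*=SH^*$ and $h:=1-|H|=g'|S|$. As $|H_0|\le1-\lambda$, Proposition~\ref{prop:slack} computes $U=H_0^*$. Cutting the products in $H^*$ at the occurrences of $\pi'$ gives
\[
H^*=U+\lambda U\Bigl(\sum_t\pi'(\lambda U\pi')^t\Bigr)U .
\]
Since $1-|\lambda U|=h/(\lambda+h)$, we obtain the recursion
\[
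\Lambda(\pi,\nu,g)=\pi S\Bigl(g'U+\frac{\lambda(\lambda+h)}{|S|}\;U\,\Lambda\bigl(\pi',\lambda U,\tfrac h{\lambda+h}\bigr)\,U\Bigr).
\]
It has depth at most $n$, and each level is stable.

For the second claim, note that $K^\infty=\lim_{g\to0}\Lambda(I,K,g)$, and run the recursion with $g=0$. It then ends with $\kappa_\pi(\nu)=0$. The choices made in this run are valid for all small $g>0$, because at each level the exact $\nu$ converges, in the sense of $\approx$, to its value at $g=0$. So the run computes the limit.
\end{proof}

\subsection{Summation III: Critical components}

The goal of this subsection is the following result.

\begin{prop}\label{prop:crit}
Let $X$ lie in a critical component. Then $E_X$ is stably computable from the vectors $E_Y$ of the lower components.
\end{prop}

\myparagraph{One equation}
A \emph{piece} is a finite derivation from $X$ in which all occurrences of $X$ below the root are left as holes. Let $\Phi(z)$ be the sum over pieces of probability times value, with every hole filled by $z$. Its mass is $\varphi(|z|)$, where $\varphi$ is the generating function of the number of holes. The vector $E_X$ is the least solution of $x=\Phi(x)$, and criticality gives $\varphi(1)=\varphi'(1)=1$.

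Since $q_X=1$, we cannot have $\varphi(\zeta)=\zeta$. So some derivation from $X$ produces two copies of $X$, and a shortest one uses $O(N)$ rules. In particular $\varphi$ is strictly convex. Any $x\in\V$ with $x=\Phi(x)$ and $|x|\le1$ satisfies $x\succeq E_X$, and hence equals $E_X$, since $|E_X|=1$.

Deleting $X$ from the irreducible mean matrix leaves a rational matrix of spectral radius below one. By Lemma~\ref{lem:jac}, the equations for the other symbols have slack. Thus, for a moderate $\gamma_0$, the sums over pieces stay below $2^{\poly(N)}$ when every rule of the component and every hole gets an extra factor $1+\gamma_0$. So the first three derivatives of $\varphi$ are at most $2^{\poly(N)}$ on $[0,1+\gamma_0/2]$, and $\tau:=\varphi''(1)$ is moderate. Fix a moderate $s_0\le\frac12$ such that
\begin{itemize}
\item $\varphi''$ is within $1\%$ of $\tau$ on $[1-s_0,1+s_0]$;
\item the derivations from each symbol of the component, cut at $X$, have total mass at least $\frac12$ when holes have mass $1-s_0$.
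\end{itemize}
We write $\simeq$ for equality of scalars up to $10\%$.

Let $\Phi'(z)\in\C$ be the derivative of $\Phi$, and define $\Psi(z,x)\in\V$ and $\Delta(z,x)\in\C$ by
\[
\Phi(z+x)=\Phi(z)+\Phi'(z)x+\Psi(z,x),\qquad\Phi'(z+x)=\Phi'(z)+\Delta(z,x).
\]
For $|z|+|x|\le1$, Proposition~\ref{prop:slack} computes $\Phi,\Phi',\Psi$ and $\Delta$ stably. Indeed, split each unknown in three, according to whether none, one or several holes are filled by $x$. This gives $\Phi$ and $\Psi$, and then $\Phi'$ and $\Delta$ are solutions of linear systems over $\C$. For $s\le s_0$ put
\[
g_1(s)=1-\varphi'(1-s)\simeq\tau s,\qquad g_0(s)=\varphi(1-s)-(1-s)\simeq\tau s^2/2 .
\]
These are stably computable from $s$: if $|z|=1-s$ and $|x|=s$, then $g_1(s)=|\Delta(z,x)|$ and $g_0(s)=sg_1(s)-|\Psi(z,x)|$.

\myparagraph{Stages}
A \emph{stage} is a vector $z\in\V$ with $s:=1-|z|\in(0,s_0]$ such that
\[
a:=R(\Phi(z)-z)\in\V,\qquad\text{where }R:=\Phi'(z)^* .
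\]
We store $z,s,R$ and $a$. Note that $|R|=1/g_1(s)$ and $|a|\simeq s/2$.

The first stage is the least solution of $z=(1-\eta)\Phi(z)$, with $\eta=\tau s_0^2/4$. This system has slack because $\eta$ is moderate. We have $\Phi(z)-z=\eta\Phi(z)$, so $g_0(s)\le\eta$ and $\eta\le s\le s_0$. Proposition~\ref{prop:geo} supplies $R$.

\begin{lem}\label{lem:advance}
Let $z$ be a stage and $y\in\V$. Suppose that $\sigma:=s-|y|\ge0$ and $e:=a+R\Psi(z,y)-y\in\V$. Then $|e|=|R|g_0(\sigma)$. If $\sigma=0$ then $E_X=z+y$. Otherwise $z+y$ is a stage, with data
\[
R^+=GR,\qquad a^+=Ge,\qquad\text{where } G=(R\Delta(z,y))^*,\quad|G|=g_1(s)/g_1(\sigma).
\]
It is stably computable from $y,e,\sigma$ and the old stage.
\end{lem}
\begin{proof}
By the definitions, $\Phi(z+y)-(z+y)=R^{-1}e$ and $I-\Phi'(z+y)=R^{-1}(I-R\Delta(z,y))$. The formulas follow from these identities and their masses. If $\sigma=0$ then $e=0$, so $z+y$ is a fixed point. Otherwise Proposition~\ref{prop:geo} computes $G$.
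\end{proof}

A \emph{Newton step} is the case $y=a$, $e=R\Psi(z,a)$. It has $\sigma\simeq s/2$ and $R^+=K^*R$. Here $K=R\Delta(z,a)$ has mass $\simeq\frac12$, and we call it the \emph{loop} of the stage.

\myparagraph{Preparing a leap}
Let $z$ be reached by a Newton step from a stage with data $R_-$ and loop $K_-$. Apply Lemma~\ref{lem:split} to $K_-$ with the fixed parameter $\beta_0=P_0(n)+\lceil\log(5n^4)\rceil$. This gives
\[
R=\lambda\pi R_-+R_0,\qquad R_0=(H_0+K_-^nK_-^*)R_-\in\C .
\]
Take a shortest derivation with two copies of $X$, and fill its other leaves with the heaviest atoms of their values at $z$. This gives a bilinear map $D$, the value of a term with two holes. Let $u'$ be the heaviest atom of $R_-$ and put $B(x,x')=\pi u'D(x,x')$. By the choice of $s_0$ there is a moderate $\xi$ such that
\begin{equation}\label{eq:B}
R\Delta(z',x)\succeq\xi|R|\bigl(B(\cdot,x)+B(x,\cdot)\bigr)\qquad\text{whenever }z'\succeq z,\ |z'|+|x|\le1.
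\end{equation}
Define a linear functional on $\V$ by
\[
\kappa(x)=\kappa_\pi(B(\cdot,\pi x))+\kappa_\pi(B(\pi x,\cdot)),
\]
and scale it so that its values on atoms are integers in $[0,2^{\poly(n)}]$. If two atoms have $\kappa(m)=\kappa(m')=0$, then Lemma~\ref{lem:trace} gives
\[
\pi m=B(\pi m,\pi m')=\pi m' .
\]
So $\pi$ sends all atoms with $\kappa=0$ to one vector $v$. A subtree that lies under $\pi$ and has $\kappa=0$ can therefore be replaced by $v$, however large it is. The leap makes this replacement for as much mass as it can.

\myparagraph{The leap}
Let $\psi(\zeta)\simeq\tau\zeta^2/2$ be the mass of $\Psi(z,x)$ when $|x|=\zeta$, and let $\omega(\zeta)=\lambda|R_-|\psi(\zeta)$. For a parameter $\vartheta\in[0,1]$, define $\sigma\in[0,s]$ and $t$ by
\begin{equation}\label{eq:sigma}
|R|g_0(\sigma)=(1-\vartheta)\,\omega(s-\sigma),\qquad t=\vartheta\,\omega(s-\sigma).
\end{equation}
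Let $y$ be the least solution of
\begin{equation}\label{eq:leap}
y=a+tv+R_0\Psi(z,y),
\end{equation}
and put $W=\lambda R_-\Psi(z,y)$ and $\rho(\vartheta)=\kappa(W)/|W|$. For $\vartheta=0$ these definitions do not involve $v$.

\begin{lem}\label{lem:leap}
The quantities $\sigma,y,W$ and $\rho$ are stably computable from the data above, $\vartheta$ and $1-\vartheta$. We have $|y|=s-\sigma$ and
\[
e:=a+R\Psi(z,y)-y=\pi W-\vartheta|W|v .
\]
\end{lem}
\begin{proof}
The mass equation of~\eqref{eq:leap} is $\zeta=f(\zeta)$, where $f(\zeta)=|a|+t+|R_0|\psi(\zeta)$. From the identity $|a|+|R|\psi(\zeta)-\zeta=|R|g_0(s-\zeta)$ and from~\eqref{eq:sigma}, we see that $s-\sigma$ solves it and that $f(s)\le s$. Also $f'(s)=|R_0|/|R|\le1-\lambda/3$. So the solution in $[0,s]$ is unique, which gives $|y|=s-\sigma$ and $t=\vartheta|W|$. The formula for $e$ follows.

In the first equation of~\eqref{eq:sigma}, the left side divided by $\sigma$ is increasing, and the right side is decreasing. Moreover $s-\sigma\ge|a|\simeq s/2$. So relative errors in the two sides move $\sigma$ by a comparable relative amount. Binary search on its exponent and mantissa finds $\sigma$, and hence $t$, stably.

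It remains to check that~\eqref{eq:leap}, together with the equations for $\Psi$, has slack. As $f''\le2/s$ on $[0,2s]$, the point $u=(1+\lambda/6)s$ satisfies $f(u)\le u-\lambda^2s/36$. Now multiply the equations for $\Psi$ by $1+\gamma$. Then $\psi(u)/u^2$ becomes a convex function of $\gamma$, which is $\simeq\tau/2$ at zero and at most $2^{\poly(N)}$ at some moderate point. So it grows by a factor of at most $1+2^{\poly(N)}\gamma$, and a moderate $\gamma$ suffices.
\end{proof}

We first compute $\rho(0)$ and then distinguish three cases.
\begin{enumerate}
\item[(a)] If $\rho(0)\ge\frac18$, take $\vartheta=0$ and $e=\pi W$.
\end{enumerate}
Otherwise we may assume $\rho(0)\le\frac16$. The list for $W$ then has an atom with $\kappa=0$, which gives us $v$. The linear map $T(x)=\pi x+(\kappa(x)-|x|)v$ sends an atom $m$ to $0$ if $\kappa(m)=0$, and otherwise to a list that is $\succeq\pi m$. For every $\vartheta$ we have
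\begin{equation}\label{eq:e}
e=T(W)+(1-\vartheta-\rho(\vartheta))\,|W|\,v .
\end{equation}
\begin{enumerate}
\item[(b)] If $\rho(1)=0$, take $\vartheta=1$. Then $\sigma=0$ and $e=0$, and we output $E_X=z+y$.
\item[(c)] If $\rho(1)>0$, take $\vartheta<1$ with $2\rho(\vartheta)\le1-\vartheta\le8\rho(\vartheta)$. By~\eqref{eq:e}, the vector $e$ lies in $\V$ and is stably computable.
\end{enumerate}
In cases (a) and (c), Lemma~\ref{lem:advance} gives the next stage.

To find $\vartheta$ in case (c), let $1-\vartheta$ range over floating-point numbers with $j$ significant bits, for a large enough $j=\poly(N,\log L)$. We claim that neighbouring values change $\rho$ by at most $(\rho+1-\vartheta)/100$. If $\vartheta\ge2^{-j/2}$, they change $t$ by a relative amount $O(2^{-j/2})$, and the claim follows from the stability of~\eqref{eq:leap}. For smaller $\vartheta$, the vector $W$ exceeds its value at $\vartheta=0$ by a fraction $O(2^{-j/2})$ of its mass, and the claim follows since $\kappa\le2^{\poly(n)}$ on atoms. Stability also shows that $\rho(\vartheta)\simeq\rho(1)$ when $1-\vartheta\le2^{-j}$. Thus $(1-\vartheta)/\rho(\vartheta)$ is at least $6$ at $\vartheta=0$, and is below $2$ once $1-\vartheta\le\min(2^{-j},\rho(1))$. Binary search finds neighbours between which the computed ratio crosses $4$, and either will do. Each of its $\poly(N,\log L)$ trials starts from the same data, so errors and ranges do not accumulate.

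\myparagraph{Progress}

\begin{lem}\label{lem:progress}
There is $\beta_1=\poly(N)$ with the following property. After a leap of type (a) or (c), the loop $K_1$ of the new stage satisfies $K_1\succeq2^{-\beta_1}b$ for some $b\in\C$ of mass one and denominator at most $2^{\beta_1}$ with $\fix(b)<\rank\pi$.
\end{lem}
\begin{proof}
Say that $x$ \emph{contains} an element $x'$ of mass one if $x\succeq\xi'|x|x'$ for a moderate $\xi'$. We have $K_1=GR\Delta(z+y,Ge)$, and $|G|^2|R||e|=|R^+||a^+|\simeq1/(2\tau)$ is moderate. So by~\eqref{eq:B}, if $G$ contains $h$ and $e$ contains $x$, then $K_1$ contains $hB(\cdot,hx)$ and $hB(hx,\cdot)$. In both cases $\kappa(W)\ge|e|/8$, so $e$ contains $\pi m$ for an atom $m$ with $\kappa(m)>0$.

In case (a), equation~\eqref{eq:sigma} gives $\sigma\ge s\sqrt\lambda/4$. So $|G|$ is moderate and $G$ contains $I$. By Lemma~\ref{lem:trace}, one of $B(\cdot,\pi m)$ and $B(\pi m,\cdot)$ serves as $b$.

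In case (c), $e$ also contains $v$, by~\eqref{eq:e}. We have $v\ne\pi m$, since $\kappa(x)$ depends only on $\pi x$. From $G=I+R\Delta(z,y)G\succeq\lambda\pi R_-\Delta(z,y)G$ and $|R\Delta(z,y)|\ge0.4$, we see that $G$ contains $h=\pi u$ for some atom $u$. So $K_1$ contains
\[
b_1=hB(\cdot,hv)\qquad\text{and}\qquad b_2=hB(h\pi m,\cdot).
\]
Both map into $\im\pi$. If neither serves as $b$, then both are the identity on $\im\pi$. In that case $h$ maps $\im\pi$ onto itself, so it is injective there. But
\[
h\pi m=b_1(h\pi m)=hB(h\pi m,hv)=b_2(hv)=hv,
\]
a contradiction. All candidates for $b$ are built from atoms and a bounded number of copies of $\pi$, which bounds their denominators.
\end{proof}

We can now prove Proposition~\ref{prop:crit}.

\begin{proof}
A \emph{round} consists of $k=\poly(N)$ Newton steps followed by a leap. Each round is stable. We show that the projections used in successive leaps have strictly decreasing rank, so that case (b) occurs within $n$ rounds.

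Number the stages after a leap with projection $\pi$ as $z_1,z_2,\dots$, and index their data likewise. By Lemmas~\ref{lem:progress} and~\ref{lem:split}, we have $R_2=K_1^*R_1\succeq\lambda_1\pi_1R_1$ for a moderate $\lambda_1$ and a projection $\pi_1$ with $\rank\pi_1<\rank\pi$. The remaining Newton steps raise the weight of $\pi_1$, so that the next leap can use the same parameter $\beta_0$.

Let $M=R_2(\Phi'(z_k)-\Phi'(z_2))\in\C$. Then $R_k=M^*R_2$, and $|M^*|=g_1(s_2)/g_1(s_k)\ge1.8^{k-2}$. Choose $k$ so that this is at least $10/\lambda_1$. We can write $M=\pi_1M_1+M_0$ with $M_0,M_1\in\C$ and $|M_1|\ge\lambda_1/3$. In
\[
M^*=M_0^*+M_0^*\pi_1M_1M^*
\]
the first term has mass at most $3/\lambda_1$, so the second carries more than half of the mass. Hence $K_k\succeq G_1\pi_1G_2$ for some $G_1,G_2\in\C$ with $|G_1||G_2|\ge\frac15$. By Carath\'eodory's theorem there are atoms $u_1,u_2$ with
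\[
K_k\succeq u_1\pi_1u_2/(5n^4).
\]
The next leap applies Lemma~\ref{lem:split} to $K_k$ with parameter $\beta_0$. Its projection therefore has rank at most $\fix(u_1\pi_1u_2)\le\rank\pi_1<\rank\pi$.

Note that $\beta_0$ determines the bounds on $\lambda$, $\beta_1$, $\lambda_1$ and $k$, in that order. They are the same in every round.
\end{proof}

\section{Verifying one-exit recursive Markov chains}\label{sec:verify}

\subsection{Finite words and trees}

\begin{thm}\label{thm:finite}
For every grammar and interpretation, the vectors $E_X$ are stably computable.
\end{thm}
\begin{proof}
If $q_X=0$ then $E_X=0$. The other vectors form the least solution of the equations $E_X=\sum_rp_r\sem r(E_{Y_1},\dots,E_{Y_k})$. We solve the components from the bottom up, using Proposition~\ref{prop:crit} for the critical ones. For the others we use Proposition~\ref{prop:slack}, so we must verify the hypothesis of Lemma~\ref{lem:jac}.

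If $q=1$ on a non-critical component, then $J$ is its mean matrix. It is rational with spectral radius below one, so $(I-J)^{-1}$ has entries of $\poly(N)$ bits. Singularity of $I-J$ distinguishes this case from the critical one.

Otherwise $\bar q$ is moderate on the whole component, by Proposition~\ref{prop:known}. We have $\bar q_X=\sum_rp_r(1-\prod_iq_{Y_i})$ and
\[
1-q_Yq_Z=\bar q_Yq_Z+q_Y\bar q_Z+\bar q_Y\bar q_Z .
\]
So the matrix $\hat J$ with entries $J_{XY}\bar q_Y/\bar q_X$ is substochastic. Call row $X$ \emph{leaking} if some rule for $X$ mentions two occurrences of symbols with $\bar q>0$, or a symbol outside the component with $\bar q>0$. A leaking row sums to at most $1-2^{-\poly(N)}$. In every other row the non-zero entries are moderate, since the sibling symbols have $q=1$.

Some row is leaking. Otherwise the run would pass through the component as a finite Markov chain and would terminate almost surely, given that $q>0$. By irreducibility, every row reaches a leaking row along at most $N$ moderate entries. Hence $\|\sum_t\hat J^t\|_\infty\le2^{\poly(N)}$, and the same holds for $J$.
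\end{proof}

For an unambiguous automaton on finite words or trees, the acceptance probability is a sum of entries of $E_X$, where $X$ is the start symbol. This proves those two cases of Theorem~\ref{thm:main}.

\subsection{Infinite words}

For an unambiguous B\"uchi automaton, the states of a recurrent accepting component need not accept with probability one. This was observed by Baier et al.~\cite{BKKMW}, who corrected the treatment in~\cite{BLW} by computing a normalising set of states. We follow their analysis of components. To obtain a formula without subtraction, we normalise by a second moment.

Let $M_1,M_2,\dots$ be the transition matrices of independent, identically distributed letters of a B\"uchi automaton. Suppose that all their products are $0/1$ matrices, and that the automaton is unambiguous from each state and from its initial set $Q_0$. Put
\[
\mu=\mathbb E M_1,\qquad\Pi=\mu^\infty,\qquad\Pi_2=(\mathbb E[M_1\otimes M_1])^\infty .
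\]

\begin{lem}\label{lem:uba}
Choose one state $d$ from each strongly connected component of $\mu$ that contains an accepting state. Then the acceptance probability is
\[
\sum_{d\,:\,\Pi(d,d)>0}\ \frac{\Pi(d,d)\sum_{i\in Q_0}\Pi(i,d)}{\sum_{i,j}\Pi_2((d,d),(i,j))\,\Pi(i,d)\,\Pi(j,d)} .
\]
\end{lem}
\begin{proof}
The powers of $\mu$ are bounded. So every component has spectral radius at most one, and no component of radius one reaches another. By Perron--Frobenius, the component $S$ of $d$ has radius one exactly when $\Pi(d,d)>0$. If a principal submatrix has radius below one, then the expected number of paths of length $t$ inside it tends to zero, so almost surely no run stays there forever.

Fix an accepting component $S\ni d$ of radius one. Let $\chi(i)$ indicate that some accepting run from $i$ eventually stays in $S$, and let $x=\mathbb E\chi$. By unambiguity, $\mathbb E[\chi\mid M_1,\dots,M_t]=M_1\cdots M_tx$. Hence $\mu x=x$, and $M_1\cdots M_tx\to\chi$ almost surely.

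The vector $h=\Pi(\cdot,d)$ also satisfies $\mu h=h$. Both $x$ and $h$ vanish on states that cannot reach $S$. On $S$ they are proportional, by Perron--Frobenius. Their values on $S$ determine the rest, since all other components that reach $S$ have radius below one. So $x=ch$ for some $c\ge0$.

The sequence $Z_t=(M_1\cdots M_th)(d)$ is a bounded martingale with mean $h(d)>0$. When its limit $Z$ is positive, K\"onig's lemma gives an infinite run from $d$ inside $S$. Almost surely this run is accepting, since the non-accepting part of $S$ has radius below one. Thus $c>0$ and $Z=\chi(d)/c$. It follows that $\mathbb EZ^2=x(d)/c^2=h(d)/c$.

On the other hand, $\mathbb EZ^2=\lim_t\mathbb EZ_t^2$ is the denominator in the statement. So the summand for $d$ is $\sum_{i\in Q_0}x(i)$. By unambiguity the events for different $i$ and $S$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for B\"uchi automata]
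Let $X_0$ be the start symbol. If $\bar q_{X_0}=0$ then $P=0$. Otherwise condition on non-termination, and cut the run at the calls that never return. As in~\cite{EKM,EY12}, this gives a finite Markov chain on the symbols with $\bar q>0$, whose moves emit words independently:
\begin{itemize}
\item A rule $X\to Y$ or $X\to YZ$ gives a move to $Y$ with probability $p_r\bar q_Y/\bar q_X$. It emits $\ell(r)$.
\item A rule $X\to ZY$ and a finite derivation tree $t$ from $Z$ give a move to $Y$ with probability $p_r\Pr(t)\bar q_Y/\bar q_X$. It emits $\ell(r)$ followed by the word of $t$.
\end{itemize}
Add to the states of $A$ a bit that is set on entering an accepting state and cleared by a new letter $\#$. Put $\#$ in front of the word of each move. All path-counting matrices remain $0/1$. A run of $A$ is accepting exactly when the bit is set at the end of infinitely many moves.

At each step, sample one move independently for every symbol. Let $M_t((X,i),(Y,j))=1$ if the move sampled for $X$ at step $t$ goes to $Y$ and its word leads from state $i$ to state $j$. Call $(Y,j)$ accepting if the bit of $j$ is set. These matrices satisfy the hypotheses of Lemma~\ref{lem:uba}, and $P$ is $\bar q_{X_0}$ times the probability given there.

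Let $M^{(2)}$ be the restriction of $M_1\otimes M_1$ to pairs with the same symbol, with a mass coordinate added. The formula uses only entries of $(\mathbb EM^{(2)})^\infty$, because $\Pi(i,j)=\Pi_2((i,i),(j,j))$ for $0/1$ products.

Apply Theorem~\ref{thm:finite} to the interpretation $w\mapsto A_w\otimes A_w$. The masses of the results are the numbers $q_X$, and by Proposition~\ref{prop:known} the numbers $\bar q_X$ follow stably. We thus obtain, for each $X$, a list for the expectation of the rows of $M^{(2)}$ that belong to $X$. Joining independent blocks of rows is multilinear, so we get a list for $\mathbb EM^{(2)}$ by joining one block at a time. The matrices assembled in this way generate a monoid of $0/1$ matrices. Proposition~\ref{prop:geo} computes $(\mathbb EM^{(2)})^\infty$ stably, and the formula of Lemma~\ref{lem:uba} needs only sums, products, quotients and zero tests.
\end{proof}

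The theorem covers deterministic parity automata as well. They become unambiguous B\"uchi automata of polynomial size by guessing the largest recurring priority and the last position with a larger one.

\subsection{LTL and two-variable logic}

We use three known translations, over the alphabet $\Sigma$ of labels of $\G$. An LTL formula $\phi$ has an unambiguous automaton with $2^{O(|\phi|)}$ states~\cite{CSS}. The language of an $\FOtwo$ formula is a disjoint union of $2^{2^{\poly(|\phi|)}}$ languages of unambiguous automata of size $2^{\poly(|\phi|)}$. For $\FOtwoLT$ there is such a union of $2^{\poly(|\phi|,|\Sigma|)}$ automata, each computable from its index in polynomial time. The last two translations are from~\cite[Section~4]{BLW}. The usual conversion from generalised to ordinary B\"uchi acceptance preserves unambiguity.

\begin{cor}\label{cor:logic}
The probability that a one-exit RMC $\G$ satisfies $\phi$ can be computed with relative error $2^{-j}$ in time $2^{O(|\phi|)}\poly(|\G|,j)$ for LTL, and in time $2^{2^{\poly(|\phi|)}}\poly(|\G|,j)$ for $\FOtwo$. For $\FOtwoLT$, computing it with additive error $2^{-j}$, for $j$ in unary, is in $\mathrm{FP}^{\#\mathrm P}$.
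\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to each automaton and add the results. For $\FOtwoLT$ with at most $2^m$ automata, approximate each summand within $2^{-j-m}$ by a non-negative integer multiple of $2^{-j-m}$. The sum of these integers is a $\#\mathrm P$ function.
\end{proof}

\subsection{Lower bounds}

Known hardness results limit how far these statements can be extended. With several exits, even a coarse approximation of the termination probability is PosSLP-hard. With one exit, so is exact comparison with a rational threshold~\cite{EY09}. Deciding whether an LTL formula has positive probability on a one-exit RMC is EXPTIME-hard~\cite{EY12}, and relative approximation decides this. The bound for $\FOtwoLT$ matches the $\#\mathrm P$-hardness proved in~\cite{BLW} for finite Markov chains.

The table compares the upper bounds for approximation on one-exit RMCs, with the new ones in bold. A dagger marks bounds stated in~\cite{BLW}, whose proofs use the treatment of accepting components discussed above.

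\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Specification & Earlier bound & This paper\\
\hline
Deterministic finite automaton & PSPACE & {\bf P}\\
Deterministic B\"uchi automaton & PSPACE & {\bf P}\\
Unambiguous B\"uchi automaton & PSPACE${}^\dagger$ & {\bf P}\\
$\FOtwoLT$ & PSPACE${}^\dagger$ & $\mathbf{FP}^{\#\mathbf P}$\\
Fixed LTL or $\FOtwo$ formula & PSPACE & {\bf P}\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}

We have shown that regular and $\omega$-regular properties of one-exit recursive Markov chains can be approximated in polynomial time, with relative error, when they are given by unambiguous automata. Nested critical components slow Newton's method exponentially, but they do not make the problem hard. As a result, the automata translations for LTL and two-variable logic give algorithms that are polynomial in the model, as they do on finite Markov chains.

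We have made no attempt to optimise the polynomials, and their degrees are large. It would be useful to know whether the leap can be built into practical solvers based on Newton's method. We also leave open whether the result for derivation trees extends to automata on infinite trees.

\end{document}
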